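\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\hA}{\widehat{A_M}}
\newcommand{\CA}{C^*_{\mathcal A}(G(\A))}

\title{Automorphic $C^*$-Algebras and the Riemann--Lebesgue Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a number field $F$, and let $\CA$
be the image of $C^*(G(\A))$ in the operators on $L^2(G(F)\backslash G(\A))$.
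J.~Yang has embedded this algebra in a direct sum of Weyl-invariant algebras
of compact operators, indexed by the discrete Levi data of $G$. We give a short
proof of this theorem. One integral formula and the Riemann--Lebesgue lemma
replace the Hilbert correspondences, the imprimitivity theorem and the local
representation theory of the original argument. We also shorten the proof that
the embedding is onto for $\GL(n)$ and its inner forms.
\end{abstract}

\tableofcontents

\section{Introduction}

The Plancherel theorem for a reductive group over a local field has a
$C^*$-algebraic counterpart. The Fourier transform identifies the reduced group
$C^*$-algebra with an algebra of compact-operator-valued functions of the
induction parameters, subject to the symmetries given by intertwining operators.
For real groups this was announced by Wassermann \cite{Was} and worked out by
Clare, Crisp and Higson \cite{CCH}, using Hilbert modules that implement parabolic
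induction. For $p$-adic groups it is due to Plymen \cite{Ply}; see \cite{CC} for
a recent account.

Yang \cite{Yang} has carried this picture over to automorphic forms. Let $G$ be a
connected reductive group over a number field $F$, and let $R_G$ be the
representation of $G(\A)$ on $L^2(G(F)\backslash G(\A))$. The
\emph{automorphic $C^*$-algebra} of $G$ is
\[
 \CA=R_G\bigl(C^*(G(\A))\bigr).
\]
A \emph{discrete Levi datum} $(M,\sigma)$ consists of the Levi factor of a
standard parabolic subgroup $P=MN$ and an irreducible constituent $\sigma$ of
$L^2_{\disc}(M(F)\backslash M(\A)^1)$. Write $H_{M,\sigma}$ for the
$\sigma$-isotypic subspace and $W(G,M,\sigma)$ for the stabilizer of $\sigma$ in
the Weyl group of $M$. Twisting $H_{M,\sigma}$ by a character $\lambda\in\hA$ and
inducing gives a unitary representation $I_{P,\sigma}(\lambda)$ of $G(\A)$.
Our purpose is to give short proofs of the two main results of \cite{Yang}.

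\begin{theorem}[Yang]\label{tmain}
For every connected reductive group $G$ over a number field, the rule
$R_G(f)\mapsto\bigl(I_{P,\sigma}(\,\cdot\,,f)\bigr)_{[M,\sigma]}$ defines an
injective $*$-homomorphism
\[
 \Phi\colon \CA\longrightarrow\bigoplus_{[M,\sigma]}
 \K_{C_0(\hA)}\bigl(\Ind_{P(\A)}^{G(\A)}C_0(\hA,H_{M,\sigma})\bigr)^{W(G,M,\sigma)}.
\]
The sum is the $C^*$-algebraic direct sum over the associate classes of discrete
Levi data.
\end{theorem}

\begin{corollary}[Yang]\label{cmain}
The map $\Phi$ is onto when $G$ is $\GL(n)$ or one of its inner forms.
\end{corollary}

The proof of Theorem \ref{tmain} in \cite{Yang}, which is the only one we know
of, first builds a Hilbert correspondence between the automorphic $C^*$-algebras
of $G$ and $M$. This requires a weak containment theorem for parabolic induction,
obtained from Langlands' description of automorphic representations as
subquotients. Compactness is then derived from the imprimitivity theorem and from
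the CCR property of adelic groups. The latter rests on the local theorems of
Harish-Chandra and Bernstein and on restricted tensor products of
$C^*$-algebras.

Our proof of the theorem uses none of this. We work on $C^*(G(\A))$ and pass to
the automorphic quotient only at the end. For $f\in C_c(G(\A))$, the Iwasawa
decomposition $G(\A)=P(\A)K$ exhibits $I_{P,\sigma}(\lambda,f)$ as a restriction of
\[
 \int_{A_M}\int_{M(\A)^1}a^\lambda\,S_f(m,a)\otimes R_{M,\sigma}(m)\,dm\,da .
\]
Here $R_{M,\sigma}$ is the representation on $H_{M,\sigma}$, and $S_f(m,a)$ is a
compact operator on $L^2(K)$ that depends on neither $\sigma$ nor $\lambda$.
Separating the variables $m$ and $a$ gives compactness, continuity in $\lambda$,
and decay in both $\lambda$ and $\sigma$, all in one step. It then remains to
compare the kernels of two homomorphisms. We quote two results on automorphic
forms, both of which are also quoted in \cite{Yang}: Langlands' spectral
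decomposition and M\"uller's theorem on the discrete spectrum. No result of
\cite{Yang} is used.

The integral formula is the classical one from the computation of induced
characters; for an adelic instance see \cite[\S1]{Dei}. For real groups,
compactness is proved by means of integral kernels in \cite[\S4]{CCH}, and the
role of the Riemann--Lebesgue lemma is pointed out in \cite[\S3.4]{BHY}. What we
add is that, applied to the whole discrete spectrum of $M$ at once, this
computation supplies all the analysis that Theorem \ref{tmain} needs beyond the
two quoted results. For Corollary \ref{cmain} we follow \cite{Yang} in combining
the classification of the discrete spectrum with Kaplansky's Stone--Weierstrass
theorem, a device also used in \cite{CCH,CC}. We apply it once, to the whole
direct sum and to all inner forms together.

Section \ref{sdec} fixes notation and states the quoted results.
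Theorem \ref{tmain} is proved in Sections \ref{scpt} and \ref{sinj}, and
Corollary \ref{cmain} in Section \ref{sGL}.

\section{The spectral decomposition and the induced modules}\label{sdec}

We follow the conventions of \cite[Part I]{Art}, applied to
$\Res_{F/\mathbb Q}G$. All parabolic subgroups $P=MN$ are standard, so there are
finitely many of them and $P$ is determined by $M$. We fix a maximal compact
subgroup $K$, of volume one, such that $G(\A)=P(\A)K$ for all $P$.

\begin{itemize}
\item $M(\A)=M^1\times A_M$, where $M^1=M(\A)^1$ and $A_M\cong\mathfrak a_M$ is a
central vector group. Its unitary characters are written $a\mapsto a^\lambda$,
with $\lambda\in\hA=i\mathfrak a_M^*$.

\item The letters $m,a,n,k$ denote elements of $M^1,A_M,N(\A),K$. The modulus
character is $\delta_P(man)=a^{2\rho}$. Haar measures are normalized so that
$dg=dm\,da\,dn\,dk$ for $g=mank$.

\item $R_{M,\disc}=\bigoplus_\sigma R_{M,\sigma}$ is the isotypic decomposition
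of the representation of $M^1$ on
$L^2_{\disc}(M(F)\backslash M^1)=\bigoplus_\sigma H_{M,\sigma}$.

\item $I_{P,\sigma}(\lambda)$ acts by right translation on the functions
$\phi\colon G(\A)\to H_{M,\sigma}$ that are square-integrable on $K$ and satisfy
\begin{equation}\label{eind}
 \phi(mang)=a^{\lambda+\rho}R_{M,\sigma}(m)\phi(g).
\end{equation}
Restriction to $K$ identifies this space with a closed subspace
$H_{P,\sigma}\subset L^2(K)\otimes H_{M,\sigma}$. The subspace is independent of
$\lambda$, because the compact group $P(\A)\cap K$ projects trivially to $A_M$.
We put $I_P(\lambda)=\bigoplus_\sigma I_{P,\sigma}(\lambda)$, acting on
$H_P=\bigoplus_\sigma H_{P,\sigma}$.

\item $W(P,P')$ is the finite set of linear isomorphisms
$\mathfrak a_M\to\mathfrak a_{M'}$ that are restrictions of Weyl group elements,
and $W(G,M)=W(P,P)$. The data $(M,\sigma)$ and $(M',\sigma')$ are
\emph{associated} if $\sigma'\cong w\sigma$ for some $w\in W(P,P')$. We fix one
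representative of each class $[M,\sigma]$.
\end{itemize}

\subsection{The theorems of Langlands and M\"uller}

The first result is due to Langlands \cite{Lan}. We state it as in
\cite[Theorem 7.2]{Art}; see also \cite{MW95}, and \cite[\S2]{Mu02} for the effect
of the intertwining operators on isotypic subspaces.

\begin{theorem}\label{tL}
\begin{enumerate}
\item[(a)] For $w\in W(P,P')$, the global intertwining operators
$M(w,\lambda)\colon H_P\to H_{P'}$, $\lambda\in\hA$, are unitary and strongly
continuous in $\lambda$.\footnote{They are analytic on a dense subspace, and
unitarity extends the continuity to all vectors.}
They map $H_{P,\sigma}$ onto $H_{P',w\sigma}$. For $g\in G(\A)$ and
$t\in W(P',P'')$ they satisfy
\begin{align}
 M(w,\lambda)I_P(\lambda,g)&=I_{P'}(w\lambda,g)M(w,\lambda),\label{eint}\\
 M(tw,\lambda)&=M(t,w\lambda)M(w,\lambda).\label{ecoc}
\end{align}
\item[(b)] Let $\mathcal L$ be the space of families $\xi=(\xi_P)_P$, with
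$\xi_P\in L^2(\hA,H_P)$, such that
\[
 \xi_{P'}(w\lambda)=M(w,\lambda)\xi_P(\lambda)\quad\text{a.e.,}\qquad
 \text{for all }P,P'\text{ and }w\in W(P,P').
\]
Give it the norm $\|\xi\|^2=\sum_Pn_P^{-1}\|\xi_P\|^2$, where
$n_P=\sum_{P'}|W(P,P')|$. Then $R_G$ is unitarily equivalent to the representation
$(g\xi)_P(\lambda)=I_P(\lambda,g)\xi_P(\lambda)$ on $\mathcal L$.
\end{enumerate}
\end{theorem}

M\"uller \cite[Corollary 8.10]{Mu89} proved that $R_{M,\disc}(h)$ is of trace
class for every $(K\cap M^1)$-finite $h\in C_c^\infty(M^1)$. Such functions are
dense in $L^1(M^1)$, and we need only the following weak consequence, which
essentially goes back to Borel and Garland \cite{BG}.

\begin{theorem}\label{tM}
The operator $R_{M,\disc}(h)$ is compact for every $h\in L^1(M^1)$.
\end{theorem}

\subsection{The fixed-point algebras}

We now spell out the target of $\Phi$. The group $P(\A)$ acts on
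$\mathcal H=C_0(\hA,H_{M,\sigma})$ by
$(man\cdot\eta)(\lambda)=a^\lambda R_{M,\sigma}(m)\eta(\lambda)$. The induced
Hilbert module $\mathcal E=\Ind_{P(\A)}^{G(\A)}\mathcal H$ is the completion of
the space of continuous functions $\xi\colon G(\A)\to\mathcal H$ with
$\xi(pg)=\delta_P(p)^{1/2}\,p\cdot\xi(g)$, for the inner product
$\int_K\langle\xi(k),\xi'(k)\rangle\,dk$.\footnote{This is the usual function
model of Rieffel's tensor product \cite{Rie}, which is the definition adopted in
\cite{Yang}. The tensor $f\otimes\eta$, with $f\in C_c(G(\A))$, corresponds to
$g\mapsto\int_{P(\A)}f(g^{-1}p)\delta_P(p)^{1/2}\,p\cdot\eta\,dp$, where $dp$ is
left Haar measure.}

Restriction to $K$ is an isometry from $\mathcal E$ into $C_0(\hA,H_{P,\sigma})$.
It is onto, because its range contains $\lambda\mapsto\psi(\lambda)\phi$ for all
$\psi\in C_0(\hA)$ and all continuous $\phi\in H_{P,\sigma}$. Hence
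\[
 \K_{C_0(\hA)}(\mathcal E)=C_0\bigl(\hA,\K(H_{P,\sigma})\bigr).
\]
An element $w\in W(G,M,\sigma)$ acts on this algebra through conjugation by
$(U_w\xi)(\lambda)=M(w,w^{-1}\lambda)\xi(w^{-1}\lambda)$, which is well defined by
Theorem \ref{tL}(a). The summand in Theorem \ref{tmain} is therefore the algebra
$B_{M,\sigma}$ of those $T\in C_0(\hA,\K(H_{P,\sigma}))$ for which
\begin{equation}\label{efix}
 M(w,\lambda)T(\lambda)=T(w\lambda)M(w,\lambda)
 \qquad\bigl(w\in W(G,M,\sigma),\ \lambda\in\hA\bigr).
\end{equation}

\section{The compactness of the induced operators}\label{scpt}

Fix $P=MN$. For $S\in L^1\bigl(M^1\times A_M,\K(L^2(K))\bigr)$, define operators
on $L^2(K)\otimes H_{M,\sigma}$ by the strongly convergent integrals
\[
 T_S(\sigma,\lambda)=\int_{A_M}\int_{M^1}a^\lambda\,S(m,a)\otimes R_{M,\sigma}(m)\,dm\,da .
\]
Since $|a^\lambda|=1$ and $R_{M,\sigma}$ is unitary,
\begin{equation}\label{ebound}
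 \sup_{\sigma,\lambda}\|T_S(\sigma,\lambda)\|\le\|S\|_{L^1}.
\end{equation}

\begin{lemma}\label{lker}
For each $f\in C_c(G(\A))$ there is
$S_f\in C_c\bigl(M^1\times A_M,\K(L^2(K))\bigr)$ such that
$I_{P,\sigma}(\lambda,f)=T_{S_f}(\sigma,\lambda)|_{H_{P,\sigma}}$ for all $\sigma$
and $\lambda$.
\end{lemma}

\begin{proof}
As $K$ is compact and $P(\A)$ is closed, the function
\[
 s(k,k';m,a)=a^\rho\int_{N(\A)}f(k^{-1}mank')\,dn
\]
is continuous and compactly supported on $K\times K\times M^1\times A_M$. Let
$S_f(m,a)$ be the Hilbert--Schmidt operator on $L^2(K)$ with kernel
$s(\cdot,\cdot\,;m,a)$. It is norm-continuous and compactly supported in $(m,a)$.
If $\phi$ is continuous and satisfies \eqref{eind}, then writing $g=mank'$ gives
\begin{align*}
 \bigl(I_{P,\sigma}(\lambda,f)\phi\bigr)(k)
 &=\int_{G(\A)}f(k^{-1}g)\phi(g)\,dg\\
 &=\int_{A_M}\int_{M^1}\int_K a^\lambda\,s(k,k';m,a)\,R_{M,\sigma}(m)\phi(k')\,dk'\,dm\,da .
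\end{align*}
Such $\phi$ are dense in $H_{P,\sigma}$, so the lemma follows.
\end{proof}

\begin{proposition}\label{pRL}
For every $f\in C^*(G(\A))$, the family
$\bigl(I_{P,\sigma}(\,\cdot\,,f)\bigr)_\sigma$ belongs to the $C^*$-algebraic
direct sum $\bigoplus_\sigma C_0\bigl(\hA,\K(H_{P,\sigma})\bigr)$.
\end{proposition}

\begin{proof}
We claim that every $T_S$ lies in
$\bigoplus_\sigma C_0\bigl(\hA,\K(L^2(K)\otimes H_{M,\sigma})\bigr)$. This space is
closed under uniform limits. By \eqref{ebound} it is therefore enough to treat
\[
 S(m,a)=\psi(a)h(m)S_0,\qquad
 \psi\in L^1(A_M),\quad h\in L^1(M^1),\quad S_0\in\K(L^2(K)),
\]
since these functions span a dense subspace of $L^1$. For such $S$,
\[
 T_S(\sigma,\lambda)=\widehat\psi(\lambda)\;S_0\otimes R_{M,\sigma}(h),
 \qquad \widehat\psi(\lambda)=\int_{A_M}\psi(a)a^\lambda\,da .
\]
By the Riemann--Lebesgue lemma, $\widehat\psi\in C_0(\hA)$. By Theorem \ref{tM},
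the operator $\bigoplus_\sigma R_{M,\sigma}(h)$ is compact, so each block is
compact. A compact operator sends orthonormal sequences to null sequences, so for
each $\varepsilon>0$ only finitely many blocks have norm greater than
$\varepsilon$. This proves the claim.

Now compress to the subspaces $H_{P,\sigma}$, which do not depend on $\lambda$. By
Lemma \ref{lker}, this proves the proposition for $f\in C_c(G(\A))$. The general
case follows by density, since $\|I_{P,\sigma}(\lambda,f)\|\le\|f\|_{C^*(G(\A))}$.
\end{proof}

\section{The embedding theorem for $\CA$}\label{sinj}

\begin{proposition}\label{pker}
Let $f\in C^*(G(\A))$. Then $R_G(f)=0$ if and only if $I_{P,\sigma}(\lambda,f)=0$
for all $P$, $\sigma$ and $\lambda$.
\end{proposition}

\begin{proof}
We realize $R_G$ on $\mathcal L$. Then
$(R_G(f)\xi)_P(\lambda)=I_P(\lambda,f)\xi_P(\lambda)$ almost everywhere. This holds
by Fubini's theorem for $f\in C_c(G(\A))$, and by continuity in general. The
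``if'' part follows.

Conversely, suppose that $R_G(f)=0$, and fix $P$, $\sigma$ and
$\phi\in H_{P,\sigma}$. Let $\lambda_0\in\hA$ have trivial stabilizer in $W(G,M)$.
Choose a bounded open neighbourhood $U$ of $\lambda_0$ with $wU\cap U=\emptyset$
for all $w\ne1$ in $W(G,M)$, and put
\[
 \xi_{P'}(\mu)=\sum_{w\in W(P,P')}1_U(w^{-1}\mu)\,M(w,w^{-1}\mu)\phi .
\]
By \eqref{ecoc} we have $\xi\in\mathcal L$, and by the choice of $U$ we have
$\xi_P=\phi$ on $U$. Thus $I_{P,\sigma}(\lambda,f)\phi=0$ for almost all
$\lambda\in U$. This expression is continuous in $\lambda$ by
Proposition \ref{pRL}, so it vanishes at $\lambda_0$. The points $\lambda_0$ with
trivial stabilizer form the complement of finitely many proper subspaces. They are
therefore dense, and the expression vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
For $f\in C^*(G(\A))$ put
$\Psi(f)=\bigl(I_{P,\sigma}(\,\cdot\,,f)\bigr)_{[M,\sigma]}$. Each component
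satisfies \eqref{efix}, by \eqref{eint}. As there are finitely many $P$,
Proposition \ref{pRL} shows that $\Psi$ is a $*$-homomorphism from $C^*(G(\A))$
into $\bigoplus_{[M,\sigma]}B_{M,\sigma}$.

By Theorem \ref{tL}(a), every $I_{P',\sigma'}(\lambda')$ is unitarily equivalent
to some $I_{P,\sigma}(\lambda)$ in which $(M,\sigma)$ is one of the chosen
representatives. Proposition \ref{pker} now says that $\ker\Psi=\ker R_G$. Hence
$\Phi(R_G(f))=\Psi(f)$ is well defined and injective.
\end{proof}

\section{The isomorphism theorem for $\GL(n)$ and its inner forms}\label{sGL}

Let $D$ be a central division algebra over $F$, and let $G=G_r=\GL(r,D)$. These
groups are the general linear groups (when $D=F$) and their inner forms. A standard
Levi subgroup has the form $M=G_{r_1}\times\dots\times G_{r_l}$, and $W(P,P')$
consists of the permutations of blocks that carry $M$ to $M'$. The representation
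$\sigma_\lambda(ma)=a^\lambda\sigma(m)$ factors as
$\pi_1\otimes\dots\otimes\pi_l$, where $\pi_i$ is a unitary discrete automorphic
representation of $G_{r_i}(\A)$.

Let $\nu=|\det|$. A \emph{string} is a set
\[
 [\tau,p]=\{\tau\nu^{(p-1)/2},\ \tau\nu^{(p-3)/2},\ \dots,\ \tau\nu^{(1-p)/2}\},
\]
where $p\ge1$ and $\tau$ is a unitary cuspidal representation of some $\GL(j,\A)$.
We write $c_v(\pi)$ for the multiset of Satake parameters of $\pi$ at an unramified
place $v$. For a multiset $\mathcal C$ of representations, $c_v(\mathcal C)$ is the
union of the $c_v$ of its members. All unions count multiplicities. We use the
following known results.

\begin{enumerate}
\item[(A)] Each discrete automorphic representation $\pi$ of $G_r(\A)$ occurs with
multiplicity one. There is an injective map $\pi\mapsto\Delta(\pi)$ into the set
of strings such that $c_v(\pi)=c_v(\Delta(\pi))$ for almost all $v$. For $D=F$
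this is the classification of M\oe glin and Waldspurger \cite{MW89}. In general,
compose it with the global Jacquet--Langlands correspondence, which is injective
and preserves the local components at split places
(\cite{Bad}, \cite[Theorem 1.4]{BR}).

\item[(B)] A finite multiset $\mathcal C$ of representations $\tau\nu^s$, with
$\tau$ unitary cuspidal and $s$ real, is determined by the $c_v(\mathcal C)$ for
almost all $v$ \cite[Theorem 4.4]{JS}.

\item[(C)] At every place $v$, parabolic induction to $G(F_v)$ takes irreducible
unitary representations to irreducible ones. See \cite{Ber,Sec} for finite $v$ and
\cite[Theorem 1.1]{BR} for infinite $v$.

\item[(D)] Let $A$ be a $C^*$-subalgebra of a CCR algebra $B$. If the irreducible
representations of $B$ remain irreducible on $A$, and inequivalent ones remain
inequivalent, then $A=B$ (\cite{Kap}, \cite[\S11.1]{Dix}).
\end{enumerate}

\begin{proposition}\label{prigid}
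Each $I_{P,\sigma}(\lambda)$ is irreducible. If
$I_{P,\sigma}(\lambda)\cong I_{P',\sigma'}(\lambda')$, then $\sigma'\cong w\sigma$
and $\lambda'=w\lambda$ for some $w\in W(P,P')$.
\end{proposition}

\begin{proof}
By multiplicity one, $I_{P,\sigma}(\lambda)$ is induced from $\sigma_\lambda$. It
is the restricted tensor product of the local induced representations, so it is
irreducible by (C).

For almost all $v$, its Satake parameters are
$\bigsqcup_ic_v(\pi_i)=c_v(\mathcal C)$, where
$\mathcal C=\bigsqcup_i\Delta(\pi_i)$. By (B), its equivalence class determines
$\mathcal C$. Moreover, $\mathcal C$ is a union of strings in only one way. Indeed,
if $\tau\nu^s\in\mathcal C$ has maximal $s$, then in any such decomposition the
string containing it is $[\tau,2s+1]$; remove this string and use induction.

By (A), the equivalence class therefore determines $\pi_1,\dots,\pi_l$ up to order.
So some $w\in W(P,P')$ carries $\sigma_\lambda$ to $\sigma'_{\lambda'}$.
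Restricting to $M'(\A)^1$ and to $A_{M'}$ gives $\sigma'\cong w\sigma$ and
$\lambda'=w\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
Consider the inclusions
\[
 A=\Phi\bigl(\CA\bigr)\ \subset\ B=\bigoplus_{[M,\sigma]}B_{M,\sigma}\ \subset\
 C=\bigoplus_{[M,\sigma]}C_0\bigl(\hA,\K(H_{P,\sigma})\bigr).
\]
The irreducible representations of $C$ are the evaluations $e_{M,\sigma,\lambda}$.
Since $e_{M,\sigma,\lambda}\circ\Psi=I_{P,\sigma}(\lambda)$,
Proposition \ref{prigid} shows that each evaluation is irreducible on $A$, and
hence on $B$. Every irreducible representation of $B$ is contained in the
restriction of an irreducible representation of $C$ \cite[2.10.2]{Dix}, so it is
an evaluation. In particular, $B$ is CCR.

Suppose that $e_{M,\sigma,\lambda}$ and $e_{M',\sigma',\lambda'}$ are equivalent
on $A$. By Proposition \ref{prigid} the two data are associated. Being chosen
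representatives, they are equal, and $\lambda'=w\lambda$ for some
$w\in W(G,M,\sigma)$. By \eqref{efix}, the unitary $M(w,\lambda)$ makes the two
evaluations equivalent on $B$. Thus $A=B$ by (D).
\end{proof}

\end{document}
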